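# Exact Planning under Participation Constraints: Polynomial for One Agent, Undecidable for Two

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study finite Markov decision processes in which a principal maximizes her expected reward over an infinite horizon, while the expected future reward of each agent must stay above a given floor after every history. The known algorithms for this problem are approximate, even for one agent. We obtain (i) an exact polynomial-time algorithm for one agent, which yields an optimal scheduler with linearly many memory modes, (ii) undecidability of the threshold problem for two agents, (iii) a polynomial-time equivalence between optimal correlated commitment in turn-based stochastic games and the zero-sum case, and (iv) undecidability of the threshold problems for Stackelberg and optimal correlated equilibria in two-player stochastic games with simultaneous moves. Both undecidability results hold for every fixed rational discount factor.

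## 1 Introduction

In a constrained Markov decision process (MDP), one expected total reward is maximized subject to bounds on others. Classically, the bounds refer to expectations taken in the initial state, and a single linear program solves the problem [2].

Such bounds say little about what happens later. A scheduler may compensate for a very bad future after one history by a good future after another. This is unacceptable if the bounded reward belongs to an agent who can leave at any time. One then needs *participation constraints*: after every history, the agent's conditional expected future reward must be at least a floor that depends on the current state. Typical questions are:

- (Q1) What is the most profitable way to run a service so that the customer never wants to leave?
- (Q2) What is the best performance of a system whose expected remaining cost must never exceed a safety bound?
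- (Q3) To which strategy should the leader of a stochastic game commit if the follower plays a best reply?

There is one constraint per history, so the natural linear program is infinite.

**Example 1.1.** Consider an MDP with initial state $s$, a second state $t$ and floors 0. We write rewards as pairs (principal, agent). In $s$, action *work* has reward $(1,0)$ and action *pay* has reward $(0,1)$. Both lead to $s$ and to $t$ with probability $1/4$ each. The only action in $t$ has reward $(0,-1/4)$ and leads to $s$ with probability $1/2$. With the remaining probability the process stops.

A memoryless scheduler that pays with probability $p$ satisfies the constraints iff $p\ge 3/8$. It then earns $\frac85(1-p)\le 1$. The optimum is $3/2$. It is attained by working until the first visit of $t$, and paying with probability $3/8$ from then on. Thus one visit of $t$ changes the behavior forever. ∎

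Our results are the following three theorems. Here $\mathrm{Opt}$ is the supremum of the principal's expected reward over all schedulers that satisfy the constraints. Contracting MDPs include discounted MDPs whose discount factor is given in binary. Sections 2 and 6 contain the definitions.

**Theorem 1 (One agent).** *For contracting MDPs with $n$ states and one agent, feasibility is decidable in polynomial time. In the feasible case, $\mathrm{Opt}$ is rational, and $\mathrm{Opt}$ and an optimal scheduler are computable in polynomial time. The scheduler has at most $n+1$ memory modes and randomizes in at most one state per mode.*

**Theorem 2 (Two agents).** *Fix a rational $\gamma\in(0,1)$ and $\bowtie\ \in\{>,\ge,<,\le\}$. Given a $\gamma$-discounted MDP with two agents and a rational $\vartheta$, it is undecidable whether $\mathrm{Opt}\bowtie\vartheta$, even if all floors are 0.*

**Theorem 3 (Commitment in two-player discounted games).**

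*(a) For turn-based games, computing the value of correlated commitment is polynomial-time equivalent to computing the values of zero-sum turn-based discounted games. It takes polynomial time for each fixed discount factor. In general, the threshold problem is in NP ∩ coNP.*

*(b) For games with simultaneous moves, all four threshold problems are undecidable for the Stackelberg value, for the value of correlated commitment, and for the leader's optimal payoff in a correlated equilibrium. This holds for each fixed rational discount factor in $(0,1)$, even if the follower has only two actions.*

The method comes from the algorithm of Baier, Klein, Klüppelholz and Wunderlich for maximal conditional expectations [3]. They replace a quotient by a weighted sum of two expectations, with a weight that never decreases along a path. Beyond a *saturation point*, one memoryless scheduler is optimal. The lower levels are then solved from the top down, by linear programs in which the higher levels appear as constants.

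In our setting the weight is a Lagrange multiplier, and its relevant levels are not known in advance. For one agent we show that $n+1$ levels suffice and can be found one by one (Sections 3 and 4). A second agent, or a simultaneous move, can create infinitely many levels below the saturation point. The level-wise recursion can then simulate a counter machine (Sections 5 and 6). The remaining proofs are in the appendix.

**Related work.** Zhang, Cheng and Conitzer introduced planning with participation constraints [18]. For one agent they gave an exact polynomial-time algorithm for finite horizons, and an $\varepsilon$-approximation for the discounted case with running time polynomial in $\log(1/\varepsilon)$ [19]. Gan and Mandal [9] recently studied the discounted problem under the name *subprocess-constrained MDPs*. Their algorithm approximates both the objective and the constraints. They also prove that optimizing over memoryless schedulers is NP-hard.

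For commitment in stochastic games, there are NP-hardness results and an approximation method [11], and an exact algorithm for turn-based games with a finite horizon [20]. Optimal correlated equilibria can be approximated [8]. We know of no earlier exact polynomial-time algorithm or undecidability proof for the infinite-horizon problems above. Controller synthesis for PCTL is undecidable [6], but that logic allows nested and disjunctive constraints.

Several ingredients have precedents:

- The observation that the agent's weight rises only when his constraint binds is classical in contract theory [16, 12]. The special role of payoffs with a binding constraint is exploited in [1, 19].
- Freezing states in the order of decreasing weights resembles the computation of Gittins indices in [17].
- The proof of Lemma 4.2 uses the line theorem of [7].
- Proposition 5.1 represents signed numbers relative to a common offset, as in [4]. Summing over a geometrically distributed horizon follows [14].

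## 2 Preliminaries

An *MDP* $\mathcal M$ has a finite state set $S$, an initial state $s_{init}$, finite nonempty action sets $Act(s)$, and rational probabilities $P(s,a,t)$ with $\sum_tP(s,a,t)\le1$. With the missing probability the process stops. The MDP is *contracting* if it stops almost surely under every scheduler. It is *$\gamma$-discounted* if all these sums equal $\gamma<1$. Expected total rewards are then the usual discounted rewards.

A *scheduler* $\sigma$ maps finite paths to distributions over actions. Its *residual* after a finite path $\pi$ is the scheduler that describes the behavior of $\sigma$ after $\pi$. We abbreviate "memoryless deterministic" by MD.

**Fact 2.1** (see [5]). *Let $f$ be a real reward function on a contracting MDP. The vector of maximal expected total rewards is finite. It is the unique solution of*
$$v_s=\max_{a}\Big(f(s,a)+\sum_tP(s,a,t)\,v_t\Big),$$
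*and the least solution of the corresponding inequalities "$\ge$". A memoryless scheduler is optimal from all states iff it only uses actions that attain the maximum. For rational $f$, the vector is computable in polynomial time.*

Actions that attain the maximum are called *tight*.

The principal has rational rewards $r(s,a)$. Agent $j$ has rational rewards $c_j(s,a)$ and rational floors $b_j(s)$. We write $y^\sigma_s$ and $x^\sigma_{j,s}$ for the expected total rewards of the principal and of agent $j$ from $s$. Indices that are clear from the context are omitted.

A scheduler $\sigma$ is *feasible from $s$* if the following holds for every finite path from $s$ of positive probability, including the path of length 0. If $t$ is the last state of the path and $\sigma'$ the residual, then $x^{\sigma'}_{j,t}\ge b_j(t)$ for all $j$. Such residuals are themselves feasible. $\mathrm{Opt}$ is the supremum of $y^\sigma_{s_{init}}$ over the schedulers that are feasible from $s_{init}$.

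## 3 Feasibility and saturation

**Normal form.** Replace $c_j(s,a)$ by
$$c_j(s,a)-b_j(s)+\sum_tP(s,a,t)\,b_j(t).$$
By telescoping, this turns $x^\sigma_{j,s}$ into $x^\sigma_{j,s}-b_j(s)$ for all $\sigma$ and $s$. We may therefore assume that all floors are 0. For the rest of this section and in Section 4, $\mathcal M$ is contracting and has one agent.

**Checking feasibility.** Repeatedly delete a state, together with all actions that can lead to it, as follows. If some state has no action left, delete it. Otherwise delete a state $s$ with $\max_\sigma x^\sigma_s<0$ in the current MDP, if there is one.

By induction, no feasible scheduler uses a deleted state or action. So there is no feasible scheduler if $s_{init}$ is deleted. Otherwise the remaining MDP satisfies
$$\max_\sigma x^\sigma_s\ge0\quad\text{for all } s,\tag{1}$$
and an MD scheduler attaining these maxima is feasible. The procedure takes polynomial time. From now on we assume (1).

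**Saturation.** For $\lambda\in\mathbb R$ let
$$V_s(\lambda)=\max_\sigma\,(y^\sigma_s+\lambda x^\sigma_s).$$
Since MD schedulers suffice, $V_s$ is convex and piecewise linear with finitely many pieces. A scheduler is *$\lambda$-optimal* if it attains $V_s(\lambda)$ for all $s$. A weight $\lambda\ge0$ is *admissible* if some memoryless $\lambda$-optimal scheduler $\sigma$ has $x^\sigma_s\ge0$ for all $s$.

**Lemma 3.1.** *$\mathcal M$ has an admissible weight.*

*Proof.* One of the finitely many MD schedulers is $\lambda$-optimal for arbitrarily large $\lambda$. Dividing by $\lambda$ and taking the limit shows that it maximizes $x_s$ for all $s$. Now apply (1). ∎

The least admissible weight will be the top level of our algorithm. It plays the role of the saturation point of [3].

## 4 Level-wise algorithm and computing optimal schedulers

For $T\subseteq S$ and $z\in\mathbb Q^T$, let $\mathcal M[T,z]$ be obtained by *freezing* the states in $T$. A frozen state $t$ has a single action. This action stops the process and gives $z_t$ to the principal and 0 to the agent. The notions of Section 3 apply to $\mathcal M[T,z]$ as well.

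The algorithm rests on two lemmas. Both assume that $\mathcal M[T,z]$ has an admissible weight.

**Lemma 4.1.** *Each $V_s$ has a least minimizer $\ell_s$ on $[0,\infty)$, and $\max_s\ell_s$ is the least admissible weight. This weight and an MD scheduler witnessing its admissibility are computable in polynomial time.*

To compute $\ell_s$, we minimize $(v_s,\ \lambda,\ \sum_uv_u)$ lexicographically subject to
$$\lambda\ge0,\qquad v_u\ \ge\ r(u,a)+\lambda\,c(u,a)+\sum_tP(u,a,t)\,v_t,\tag{LP}$$
where $(u,a)$ ranges over the state-action pairs of $\mathcal M[T,z]$. Note that $\lambda$ is a variable of this program.

**Lemma 4.2.** *Suppose the least admissible weight $\lambda$ is positive. Then one can compute in polynomial time a state $t\notin T$ and a memoryless $\lambda$-optimal scheduler $\sigma$ such that $x^\sigma_t=0$ and $x^\sigma_s\ge0$ for all $s$. The scheduler randomizes in at most one state.*

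**The algorithm.** Let $T_0=\varnothing$. Round $k=0,1,2,\dots$ works with $\mathcal M_k=\mathcal M[T_k,z]$ and its functions $V^k_s$.

1. Compute the least admissible weight $\lambda_k$ of $\mathcal M_k$.
2. If $\lambda_k=0$, let $\sigma_k$ be the witness from Lemma 4.1. Put $K=k$ and return $V^K_{s_{init}}(0)$.
3. Otherwise obtain $t_k$ and $\sigma_k$ from Lemma 4.2. Put $z_{t_k}=V^k_{t_k}(\lambda_k)$ and $T_{k+1}=T_k\cup\{t_k\}$.

**The optimal scheduler.** The scheduler $\sigma^*$ has modes $0,\dots,K$ and starts in mode $K$. Whenever it is in mode $k$ and the current state is $t_j$ with $j<k$, it first changes to mode $j$. It then acts like the memoryless scheduler $\sigma_i$ of its current mode $i$. So it only remembers the least index $j$ such that $t_j$ has been visited.

**Proposition 4.3.** *The algorithm is well defined, with $K\le n$ and $\lambda_0\ge\dots\ge\lambda_K=0$. It runs in polynomial time and returns $\mathrm{Opt}$. The scheduler $\sigma^*$ is feasible and optimal.*

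Together with Section 3, this yields Theorem 1.

**Example 4.4.** In Example 1.1 we have
$$V^0_s(\lambda)=\tfrac85\big(\max\{1,\lambda\}-\tfrac\lambda{16}\big),\qquad V^0_t(\lambda)=\tfrac12V^0_s(\lambda)-\tfrac\lambda4.$$
Both functions have least minimizer 1, so $\lambda_0=1$. As we move from *pay* to *work*, the vector $(x_s,x_t)$ moves from $(\frac32,\frac12)$ to $(-\frac1{10},-\frac3{10})$. The entry of $t$ reaches 0 first, when *pay* has probability $3/8$. Hence $t$ is frozen with $z_t=\frac12$. In $\mathcal M_1$, *work* is 0-optimal and gives $x_s=0$. Thus $\lambda_1=0$ and $\mathrm{Opt}=\frac32$. ∎

## 5 Threshold problem for two agents

We start from an undecidable problem about value iteration. Let $\mathcal N$ be an MDP with $\sum_tP(s,a,t)=1$ for all $s,a$. Given a vector $v_0$, define
$$v_{k+1}(s)=\max_a\sum_tP(s,a,t)\,v_k(t).$$

**Proposition 5.1.** *Given a two-counter machine, a rational $\eta\in(0,1)$ and $\prec\ \in\{<,>\}$, one can compute such an MDP $\mathcal N$, a state $o$, a rational vector $v_0$ with entries in $[1,2]$ and a rational $\vartheta$ such that*
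$$\sum_{k\ge1}\eta^kv_k(o)\ \begin{cases}=\vartheta&\text{if the machine does not halt,}\\ \prec\vartheta&\text{if it halts.}\end{cases}$$

Fix $\gamma$ and put $\delta=\gamma/100$. Apply Proposition 5.1 with $\eta=\delta^2/2$, and let
$$W=\delta\sum_{k\ge1}\eta^kv_k(o).$$
All four comparisons of $W$ with $\delta\vartheta$ are undecidable. It thus suffices to construct instances whose optimal value is $W$.

**Level equations.** We extend $\mathcal N$ by two states *pump* and *flip* and by an action *exit*. Each state $s$ gets an affine update $g_s(\lambda)=\alpha_s\lambda+\beta_s$ of the weight:

| state | $g_s(\lambda)$ | actions |
|---|---|---|
| *pump* | $(\lambda+1)/2$ | one action, leading to *pump* and *flip* with probability $1/2$ each |
| *flip* | $3-\lambda$ | one action, leading to $o$ |
| $s$ in $\mathcal N$ | $2\lambda-2$ | those of $\mathcal N$, and *exit*, which has no successor |

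Each state-action pair gets numbers $u_{s,a}$ and $w_{s,a}$. They are 0, except that $u_{s,exit}=-5v_0(s)$ and $w_{s,exit}=2v_0(s)$.

The *levels* are the pairs $(\mathit{pump},1-2^{-k})$, $(\mathit{flip},1-2^{-k})$ and $(s,2+2^{-k})$, for $s$ in $\mathcal N$ and $k\ge0$. Every level $(s,\lambda)$ satisfies
$$0\le\lambda\le g_s(\lambda)\le4.\tag{2}$$
For a family $h$ of functions $h_s:[0,4]\to\mathbb R$ and a level $(s,\lambda)$, let
$$(\Psi h)_s(\lambda)=\max_a\Big(u_{s,a}+w_{s,a}\lambda+\delta\sum_tP(s,a,t)\,h_t(g_s(\lambda))\Big).$$

Intuitively, *pump* draws a random number $k$ and *flip* moves the weight to $2+2^{-k}$. After $k$ steps of $\mathcal N$, the weight reaches the saturation point 3, where *exit* becomes optimal.

**Lemma 5.2.** *Let $h$ be bounded.*

*(a) If $h\le1/\delta$ everywhere and $h\le\max\{0,\Psi h\}$ on all levels, then $h_{pump}(0)\le W$.*

*(b) If $h\ge\Psi h$ on all levels, then $h_{pump}(0)\ge W$.*

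**The MDP with two agents.** The agents carry the weight in turn. The states are the pairs $(s,j)$ with $j\in\{1,2\}$, and the initial state is $(\mathit{pump},1)$. Write $\bar\jmath=3-j$. The actions in $(s,j)$ are the pairs $(a,\tau)$, where $a$ is an action of $s$ and $\tau\in\{-1,1\}$. Action $(a,\tau)$ leads to $(t,\bar\jmath)$ with probability $\delta P(s,a,t)$, and its rewards are
$$r=u_{s,a}+\tau\beta_s,\qquad c_j=w_{s,a}+\tau\alpha_s,\qquad c_{\bar\jmath}=-\tau.$$
In $(s,j)$, agent $\bar\jmath$ has floor 0 and agent $j$ has floor $-7$. To make the MDP $\gamma$-discounted, we send the missing part of the mass $\gamma$ to a sink with zero rewards and floors.

**Proposition 5.3.** *This MDP has $\mathrm{Opt}=W$.*

Theorem 2 follows after applying the normal form of Section 3.

## 6 Commitment in stochastic games

A game has finitely many states and actions, rational rewards and transition probabilities, and a discount factor $\gamma$. In each round the *leader* and the *follower* choose actions simultaneously. The state and the two actions determine both rewards and the distribution of the next state. States and past actions are public. We write $y$ and $x$ for the expected discounted rewards of the leader and the follower. The game is *turn-based* if in each state only one player has a choice.

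A *scheme* draws a pair of recommended actions in each round, depending on the states, recommendations and actions so far. Each player is told only his or her own recommendation. The scheme is *obedient* for a player if always following it is a best reply when the other player always follows it. We consider three suprema of $y$:

- $\mathrm{Val}^{cor}$, the *value of correlated commitment*, ranges over the schemes that are obedient for the follower.
- $\mathrm{Val}^{eq}$ ranges over the schemes that are obedient for both players, that is, over the (extensive-form) *correlated equilibria*.
- $\mathrm{Val}^{st}$, the *Stackelberg value*, ranges over the pairs of a randomized history-dependent leader strategy and a best reply of the follower.

A pair of strategies is a scheme with independent recommendations. Hence $\mathrm{Val}^{st}\le\mathrm{Val}^{cor}$ and $\mathrm{Val}^{eq}\le\mathrm{Val}^{cor}$.

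**Turn-based games.** Let $\mathrm{val}(s)$ be the value of the zero-sum game in which the follower maximizes $x$ and the leader minimizes it. We build a contracting MDP with the leader as principal and the follower as agent. In a game state $s$, action $a$ leads surely and without reward to a new state $\langle s,a\rangle$. This state has one action, with the game's rewards for $(s,a)$ and probabilities $\gamma P(s,a,\cdot)$. If $s$ belongs to the follower, then $\langle s,a\rangle$ has floor $\mathrm{val}(s)$. All other floors are $-\max|c|/(1-\gamma)$ and cannot be violated.

**Proposition 6.1.** *This MDP has $\mathrm{Opt}=\mathrm{Val}^{cor}$.*

By Theorem 1, $\mathrm{Val}^{cor}$ is computable in polynomial time from the game and $\mathrm{val}$. Conversely, a zero-sum game has $\mathrm{Val}^{cor}=-\mathrm{val}(s_{init})$.

The vector $\mathrm{val}$ is the unique solution of the Shapley equations [15]. It is attained by MD strategies and so has polynomial size. Hence it can be guessed and verified in polynomial time. For fixed $\gamma$, it is computable in polynomial time [10]. This yields Theorem 3(a).

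**Simultaneous moves.** One follower can do the work of the two agents of Section 5. The game has the states *pump*, *flip*, those of $\mathcal N$, and a sink. It starts in *pump*. In a state $s$ other than the sink, the leader chooses a pair $(a,\tau)$ as before, and the follower chooses *stay* or *quit*. Let $L=24/\gamma$.

| | leader's reward | follower's reward | next state |
|---|---|---|---|
| *stay* | $u_{s,a}+\tau\beta_s$ | $w_{s,a}+\tau(\alpha_s-1)$ | $t$ with probability $\frac\delta\gamma P(s,a,t)$, otherwise the sink |
| *quit* | $-L$ | $w_{s,a}+\tau\alpha_s$ | the sink |

The sink is absorbing, and the leader has one action there. In the sink, the follower always gets 0, while the leader gets 0 for *stay* and $-L$ for *quit*.

**Proposition 6.2.** *This game has $\mathrm{Val}^{st}=\mathrm{Val}^{eq}=\mathrm{Val}^{cor}=W$.*

This yields Theorem 3(b).

## 7 Conclusion

With one agent, infinitely many participation constraints reduce to at most $n+1$ weight levels, each of which is solved by linear programming. With a second agent, or with simultaneous moves, the weight still never decreases and still saturates. However, the number of levels passed before saturation is unbounded, and no exact algorithm exists. For these models, the approximation in algorithms such as [8, 11] cannot be removed in general.

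We assumed that all parties discount at the same rate, and our positive result for games concerns correlated commitment only. We have not determined the complexity of feasibility alone for two agents, nor that of $\mathrm{Val}^{eq}$ in turn-based games.

# APPENDIX

**Outline.** Appendix A proves the statements of Section 4. Appendix B proves Proposition 5.1. Appendix C completes the proof of Theorem 2, and Appendix D that of Theorem 3.

## A Soundness and complexity of the algorithm

### A.1 Proof of Lemma 4.1

Fix $\lambda$ and consider the sub-MDP of the actions that are tight for $r+\lambda c$. Let $\sigma^+$ and $\sigma^-$ be MD schedulers of this sub-MDP that maximize and minimize $x_s$, respectively, for all $s$. By Fact 2.1 both are $\lambda$-optimal, and for rational $\lambda$ both are computable in polynomial time.

*Claim.* The right and left derivatives of $V_s$ at $\lambda$ are $x^{\sigma^+}_s$ and $x^{\sigma^-}_s$.

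Every $\lambda$-optimal $\sigma$ satisfies
$$V_s(\lambda+\varepsilon)\ge V_s(\lambda)+\varepsilon x^\sigma_s.\tag{3}$$
So the right derivative is at least $x^{\sigma^+}_s$. Conversely, some MD scheduler $\sigma$ is $(\lambda+\varepsilon)$-optimal for a sequence of values $\varepsilon\downarrow0$. By continuity it is $\lambda$-optimal, so it uses only tight actions. The right derivative therefore equals $x^\sigma_s\le x^{\sigma^+}_s$. The left derivative is treated symmetrically. This proves the claim.

By the claim and (3), a weight $\lambda\ge0$ is admissible iff all right derivatives at $\lambda$ are non-negative, and then $\sigma^+$ is a witness. Since an admissible weight exists, each $V_s$ is eventually non-decreasing and has a least minimizer $\ell_s$. By convexity, its right derivative at $\lambda\ge0$ is non-negative iff $\lambda\ge\ell_s$. Hence $\max_s\ell_s$ is the least admissible weight.

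For fixed $\lambda$, the least solution of (LP) is $V(\lambda)$. Thus the lexicographic optimum is unique and equals $(\ell_s,V(\ell_s))$. Three successive linear programs compute it. ∎

This optimum is a face consisting of one point, so it is a vertex of the polyhedron (LP). We use this in A.3.

### A.2 Proof of Lemma 4.2

Choose a state $s'$ with $\ell_{s'}=\lambda>0$. The left derivative of $V_{s'}$ at $\lambda$ is negative. So the vector $x^{\sigma^-}$ has a negative entry, while $x^{\sigma^+}$ has none.

Transform $\sigma^+$ into $\sigma^-$ by changing one state at a time. This gives consecutive MD schedulers $\sigma'$ and $\sigma''$ that differ in a single state $s$, such that $x'=x^{\sigma'}$ has no negative entry and $x''=x^{\sigma''}$ has one.

Let $\sigma[p]$ agree with both outside $s$. In $s$, let it choose $\sigma''(s)$ with probability $p$ and $\sigma'(s)$ otherwise. It uses only tight actions, so it is $\lambda$-optimal.

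Let $e',e''$ be the probabilities of never returning to $s$ when starting in $s$ under $\sigma',\sigma''$. They are positive because the MDP is contracting. The agent's expected rewards until the first return or the stop are $e'x'_s$ and $e''x''_s$. Therefore
$$x^{\sigma[p]}_s=\frac{(1-p)e'x'_s+p\,e''x''_s}{(1-p)e'+p\,e''}=(1-\varphi)x'_s+\varphi x''_s,\qquad \varphi=\frac{p\,e''}{(1-p)e'+p\,e''}.$$
Splitting paths at the first visit of $s$ shows that every other entry of $x^{\sigma[p]}$ is an affine function of this one, with coefficients independent of $p$. Hence $x^{\sigma[p]}=(1-\varphi)x'+\varphi x''$.

The map $p\mapsto\varphi$ is a bijection of $[0,1]$ whose inverse is a rational function. Choose $p$ such that
$$\varphi=\min\Big\{\frac{x'_t}{x'_t-x''_t}\ :\ x''_t<0\Big\},$$
and let $t$ attain the minimum. Then $x^{\sigma[p]}\ge0$ and $x^{\sigma[p]}_t=0$. Since $x''_t<0$, the state $t$ is not frozen. All these quantities are obtained from polynomially many systems of linear equations. ∎

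### A.3 Proof of Proposition 4.3

Let $x^k$ and $y^k$ be the reward vectors of $\sigma_k$ in $\mathcal M_k$. Then $x^k\ge0$. If $\lambda_k>0$, then also
$$(y^k_{t_k},\,x^k_{t_k})=(z_{t_k},\,0).\tag{4}$$

**Termination.** The MDP $\mathcal M_0$ has an admissible weight by Lemma 3.1. Suppose $\lambda_k>0$. By (4), freezing $t_k$ does not change the reward vectors of $\sigma_k$. Moreover, $V^k(\lambda_k)$ solves the equations of Fact 2.1 for $\mathcal M_{k+1}$, so $\sigma_k$ remains $\lambda_k$-optimal. Hence $\lambda_k$ is admissible for $\mathcal M_{k+1}$, and $\lambda_{k+1}\le\lambda_k$. If all states are frozen, then 0 is admissible. Thus $K\le n$.

**Upper bound.** We show by induction on $k$ that every scheduler $\sigma$ of $\mathcal M$ that is feasible from $s$ satisfies
$$y^\sigma_s+\lambda_kx^\sigma_s\le V^k_s(\lambda_k).\tag{5}$$
Let $j<k$, and let $\sigma'$ be feasible from $t=t_j$. Since $x^{\sigma'}_t\ge0$ and $\lambda_k\le\lambda_j$, the induction hypothesis gives
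$$y^{\sigma'}_t+\lambda_kx^{\sigma'}_t\ \le\ y^{\sigma'}_t+\lambda_jx^{\sigma'}_t\ \le\ V^j_t(\lambda_j)=z_t.$$
Now split the paths of $\sigma$ at their first visit of $T_k$. The residuals at these points are feasible. So stopping in $t\in T_k$ with reward $z_t$ does not decrease the expected total of $r+\lambda_kc$. The result is a scheduler of $\mathcal M_k$, which proves (5). For $k=K$ we get $\mathrm{Opt}\le V^K_{s_{init}}(0)$.

**Feasibility and optimality.** We show by induction on $k$ that $\sigma^*$, started in state $s$ and mode $k$, has the expected rewards $(y^k_s,x^k_s)$.

If $s=t_j\in T_k$, the mode changes to $j$. By the induction hypothesis and (4), the rewards are $(z_s,0)$, as in $\mathcal M_k$. If $s\notin T_k$, then $\sigma^*$ follows $\sigma_k$ until $T_k$ is reached, and from there the first case applies.

Every residual of $\sigma^*$ is $\sigma^*$ in some mode $k$, and $x^k\ge0$. So $\sigma^*$ is feasible. It earns $y^K_{s_{init}}=V^K_{s_{init}}(0)$, which matches the upper bound.

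**Running time.** Each round takes time polynomial in the size of $\mathcal M_k$, and $z$ is the only numerical information passed to later rounds. It remains to bound the size of $z$.

Multiply the rows of (LP) for unfrozen states by a common denominator of the numbers in $\mathcal M$. The coefficient matrix is then integral and does not depend on $z$, because $z$ occurs only in the rows $v_t\ge z_t$. By Hadamard's inequality, its subdeterminants are bounded in absolute value by some $\Delta=2^{\mathrm{poly}(|\mathcal M|)}$, for all $T$.

The new value $z_{t_k}$ is a coordinate of the vertex $(\lambda_k,V^k(\lambda_k))$. By Cramer's rule, each round therefore multiplies a common denominator of the right-hand sides by at most $\Delta$, and their largest absolute value by at most $(n+1)\Delta$. After at most $n$ rounds, $z$ still has polynomial size. ∎

## B Proof of Proposition 5.1

We first simulate the machine by a piecewise linear map, and then simulate this map by value iteration. The second simulation accumulates an offset that depends on the run. The first is designed so that the weighted sum of the offsets telescopes.

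### B.1 Machines

It is undecidable whether a two-counter machine halts from zero counters [13]. We may assume that a counter is decremented only after a test has shown it to be positive. Encode counter values $a,b$ by $2^a3^b$. Zero tests then depend only on the residue modulo 6.

A machine is thus given by a finite set $Q$, a location $q_0$, factors $\rho_q\in\{1,2,3,\frac12,\frac13\}$ and a map $\mathrm{next}:Q\times\mathbb Z_6\to Q\cup\{\mathit{halt}\}$. Its run is
$$n_0=1,\qquad n_{k+1}=\rho_{q_k}n_k,\qquad q_{k+1}=\mathrm{next}(q_k,\ n_k\bmod6),$$
and all $n_k$ are positive integers. Using two copies of $Q$, we may assume that there is a map $\mathrm{par}:Q\to\{0,1\}$ that changes with every transition.

### B.2 A piecewise linear map

Let $\kappa=\omega^6$, for a rational $\omega\in(0,\frac12]$ to be chosen later. Then all powers $\kappa^{\rho_q}$ are rational.

We use vectors $\xi$ with coordinates $A_{q,j}$ and $F_{q,j}$ (for $q\in Q$, $j\in\mathbb Z_6$), $C_0$ and $C_1$. Writing $z^+=\max\{z,0\}$, the *tests* are the functions
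$$e_{q,j}=(A_{q,j}-C_{\mathrm{par}(q)})^+,\qquad e'_{q,j}=(A_{q,j}-C_{\mathrm{par}(q)}-2F_{q,j})^+.$$
Let $I_{q,0}$ be the sum of all $e_{p,j}$ with $\mathrm{next}(p,j)=q$, and let $I_{q,j}=0$ for $j\ne0$. Put
$$\bar A_{q,j}=A_{q,j}-e_{q,j}+I_{q,j},\qquad \bar F_{q,j}=F_{q,j}-\tfrac12(e_{q,j}-e'_{q,j})+I_{q,j}.$$
The map $G$ sends $\xi$ to the vector with coordinates
$$A^{new}_{q,j+1}=\bar A_{q,j},\qquad F^{new}_{q,j+1}=\kappa^{\rho_q}\bar F_{q,j},$$
$$C^{new}_b=C_b-\sum_{q,j:\ \mathrm{par}(q)=b}\bar A_{q,j}+\sum_{q,j:\ \mathrm{par}(q)\ne b}\rho_q\bar A_{q,j}.$$

Let $N_0=0$ and $N_{k+1}=N_k+n_{k+1}$. For each $k$ with $q_k\in Q$, *phase $k$* consists of the times $t=N_k-n_k+i$ with $1\le i\le n_k$. At such a time, with $q=q_k$, define $\xi_t$ by
$$A_{q,\,i\bmod 6}=1,\qquad F_{q,\,i\bmod6}=\kappa^{\rho_qi},\qquad C_{\mathrm{par}(q)}=n_k-i,\qquad C_{1-\mathrm{par}(q)}=\rho_qi,$$
and let all other coordinates be 0. If the machine halts, then after the last phase all $A$- and $F$-coordinates are 0, and $C_0,C_1$ keep their last values.

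**Lemma B.1.** *We have $\xi_{t+1}=G(\xi_t)$ for all $t$. At the last time $N_k$ of phase $k$, the two tests with index $(q_k,n_k\bmod6)$ have the values $e=1$ and $e'=1-2\kappa^{n_{k+1}}$. All other values of tests on the vectors $\xi_t$ are 0.*

*Proof.* All coordinates are non-negative, so a test with $A_{q,j}=0$ vanishes. If $A_{q,j}=1$, then $A_{q,j}-C_{\mathrm{par}(q)}=1-(n_k-i)$. This is positive only for $i=n_k$, and then $F_{q,j}=\kappa^{n_{k+1}}\le\frac12$. This proves the statements about the tests.

If all tests vanish, then $\bar A=A$ and $\bar F=F$. In this case $G$ increases $i$ by one within a phase, and fixes $\xi_t$ after the last phase.

At time $N_k$ we have $C_{\mathrm{par}(q_k)}=0$ and $C_{1-\mathrm{par}(q_k)}=n_{k+1}$. If $q_{k+1}=\mathit{halt}$, then $\bar A=\bar F=0$, as required. Otherwise $\bar A$ and $\bar F$ both equal the indicator vector of $(q_{k+1},0)$. Since $\mathrm{par}$ changes, $G$ then produces the vector for $i=1$ in phase $k+1$. ∎

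If $\prec$ is $<$, let $E(\xi)$ be the sum of all tests. By Lemma B.1,
$$\sum_{t\ge0}\kappa^tE(\xi_t)=\sum_{\text{phases }k}\kappa^{N_k}\,(2-2\kappa^{n_{k+1}})=2\sum_{\text{phases }k}\big(\kappa^{N_k}-\kappa^{N_{k+1}}\big).\tag{6}$$
This equals 2 if the machine does not halt. It equals $2-2\kappa^{N_{k+1}}<2$ if $k$ is the last phase.

If $\prec$ is $>$, we add to $E$ two more copies of each test $e_{p,j}$ with $\mathrm{next}(p,j)=\mathit{halt}$. This changes nothing if the machine does not halt. If $k$ is the last phase, it adds $2\kappa^{N_k}$, and the sum exceeds 2.

### B.3 The MDP

Both $G$ and $E$ are positively homogeneous. Each coordinate $G_l$ is a linear function plus a linear combination of tests with coefficients in $[-6,6]$. Hence each of the functions
$$\Phi_o=6E,\qquad \Phi_{(l,+)}=6E+G_l,\qquad \Phi_{(l,-)}=6E-G_l$$
is a linear function plus a *non-negative* combination of tests. It is therefore the maximum of finitely many linear forms, obtained by replacing each test with either its argument or 0.

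The parameter $\omega$ enters these forms only through the factors $\kappa^{\rho_q}\in(0,1)$. So their $\ell_1$-norms have a computable bound that is independent of $\omega$. Choose $\omega$ so small that $D=\eta/\kappa$ exceeds this bound.

The states of $\mathcal N$ are $o$ and the pairs $(l,\pm)$, where $l$ is a coordinate. State $s$ has one action for each linear form $\phi(\xi)=\sum_l\phi_l\xi_l$ of $\Phi_s$. This action leads to $(l,\mathrm{sign}\,\phi_l)$ with probability $|\phi_l|/D$, and to $o$ with the remaining probability.

Let $\langle m,\xi\rangle$ be the vector with entry $m$ at $o$ and entries $m\pm\xi_l$ at $(l,\pm)$. Under action $\phi$, its expected next value is $m+\phi(\xi)/D$. So one step of value iteration maps $\langle m,\xi\rangle$ to $\langle m+6E(\xi)/D,\ G(\xi)/D\rangle$.

Let $v_0=\langle\frac32,\frac16\xi_0\rangle$. Its entries lie in $[1,2]$, because those of $\xi_0$ lie in $[0,3]$. By homogeneity and induction,
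$$v_k=\Big\langle\ \tfrac32+\sum_{t<k}D^{-t-1}E(\xi_t),\ \ \tfrac16D^{-k}\xi_k\Big\rangle.$$
Exchanging the order of summation of non-negative terms and using $\eta/D=\kappa$, we obtain
$$\sum_{k\ge1}\eta^kv_k(o)=\frac1{1-\eta}\Big(\tfrac32\eta+\kappa\sum_{t\ge0}\kappa^tE(\xi_t)\Big).$$
By (6) and the discussion following it, $\vartheta=(\frac32\eta+2\kappa)/(1-\eta)$ has the required property. ∎

## C Undecidability for two agents

### C.1 Proof of Lemma 5.2

All vectors $v_k$ have entries in $[1,2]$. On level $(s,2+2^{-k})$, action *exit* contributes $v_0(s)(2^{1-k}-1)$ to the maximum in $\Psi h$. This is $v_0(s)\ge1$ for $k=0$, and at most 0 for $k\ge1$.

(a) For $k=0$, every other action contributes at most $\delta\cdot\frac1\delta=1$. So $h_s(3)\le v_0(s)$. Since $g_s(2+2^{-k-1})=2+2^{-k}$, induction on $k$ gives
$$h_s(2+2^{-k})\le\delta^kv_k(s),\qquad\text{and hence}\qquad h_{flip}(1-2^{-k})\le\delta^{k+1}v_k(o).$$
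For $p_k=\max\{0,h_{pump}(1-2^{-k})\}$, it follows that
$$p_k\le\tfrac\delta2\big(p_{k+1}+\delta^{k+2}v_{k+1}(o)\big).$$
As $(p_k)$ is bounded, unrolling yields $p_0\le\sum_{k\ge1}(\delta/2)^k\delta^{k+1}v_k(o)=W$.

(b) Action *exit* gives $h_s(3)\ge v_0(s)$. The same steps now apply with all inequalities reversed and with $p_k=h_{pump}(1-2^{-k})$. ∎

### C.2 Proof of Proposition 5.3

In one step, the principal gets at most 3, and each agent's reward lies in $[-6,6]$. So every scheduler has $y\le4$ and $|x_1|,|x_2|\le7$. In particular, the floors $-7$ are never violated. For $\lambda\in[0,4]$ define
$$h^+_s(\lambda)=\sup\{\,y+\lambda(x_1+x_2)\ :\ \sigma\text{ feasible from }(s,j)\,\},$$
$$h^-_s(\lambda)=\sup\{\,y+\lambda x_j\ :\ \sigma\text{ feasible from }(s,j),\ x_{\bar\jmath}=0\,\}.$$
By symmetry, these values do not depend on $j$. A scheduler that never exits and chooses $\tau$ uniformly has all expected rewards 0 after every history. Hence $0\le h^-\le h^+\le60<1/\delta$. Also, $\mathrm{Opt}=h^+_{pump}(0)$.

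Fix a level $(s,\lambda)$ and let $\mu=g_s(\lambda)$. By (2), $\mu\ge\lambda$.

**Upper bound.** Let $\sigma$ be feasible from $(s,j)$. Since $x_{\bar\jmath}\ge0$,
$$y+\lambda(x_1+x_2)\le y+\lambda x_j+\mu x_{\bar\jmath}.$$
A first step $(a,\tau)$ contributes to the right-hand side
$$u_{s,a}+w_{s,a}\lambda+\tau(\beta_s+\alpha_s\lambda-\mu)=u_{s,a}+w_{s,a}\lambda.$$
In a successor $(t,\bar\jmath)$, the residual is feasible. Its rewards satisfy $x'_j\ge0$, and so
$$y'+\lambda x'_j+\mu x'_{\bar\jmath}\le y'+\mu(x'_1+x'_2)\le h^+_t(\mu).$$
Averaging over the first step gives $h^+_s(\lambda)\le(\Psi h^+)_s(\lambda)$.

**Lower bound.** Fix an action $a$. For each $t$, fix a scheduler $\sigma_t$ that is feasible from $(t,\bar\jmath)$ and gives 0 to agent $j$. Put
$$X=\delta\sum_tP(s,a,t)\,x^{\sigma_t}_{\bar\jmath},\qquad Y=\delta\sum_tP(s,a,t)\,y^{\sigma_t}.$$
Since $|X|\le1$, we can play $(a,\tau)$ with a random $\tau$ of mean $X$, and then continue with $\sigma_t$. This gives
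$$x_{\bar\jmath}=0,\qquad x_j=w_{s,a}+\alpha_sX,\qquad y=u_{s,a}+\beta_sX+Y.$$
The scheduler is feasible, and $y+\lambda x_j=u_{s,a}+w_{s,a}\lambda+Y+\mu X$. Taking suprema gives $h^-_s(\lambda)\ge(\Psi h^-)_s(\lambda)$.

By Lemma 5.2, $W\le h^-_{pump}(0)\le h^+_{pump}(0)\le W$. ∎

## D Stochastic games

### D.1 Proof of Proposition 6.1

When both players follow a scheme, it induces a scheduler of the MDP with the same rewards. Suppose this scheduler violates the floor after a path of positive probability that ends in $\langle s,a\rangle$. The follower recognizes this situation, since he knows the history and his recommendation $a$. He gains by switching to his optimal zero-sum strategy, which guarantees $\mathrm{val}(s)$. So schemes that are obedient for the follower induce feasible schedulers, and $\mathrm{Val}^{cor}\le\mathrm{Opt}$.

Conversely, take a feasible scheduler and recommend its actions. After the follower's first deviation, recommend the optimal zero-sum strategy to the leader. A follower who first deviates in $s$ gets at most $\mathrm{val}(s)$ from then on, whereas following the scheme gives him at least $\mathrm{val}(s)$. So the scheme is obedient for him, and $\mathrm{Val}^{cor}\ge\mathrm{Opt}$. ∎

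### D.2 Proof of Proposition 6.2

Let $h^+_s(\lambda)$ be the supremum of $y+\lambda x$ over the schemes from $s$ that are obedient for the follower. Call a leader strategy *stable* if always staying is a best reply to it. Let $h^-_s(\lambda)$ be the supremum of $y+\lambda x$ over the stable strategies from $s$, played against this reply.

A strategy that never exits and chooses $\tau$ uniformly is stable and gives $y=x=0$. As in C.2, we always have $y\le4$ and $|x|\le7$. Hence $0\le h^-\le h^+<1/\delta$ on $[0,4]$. Fix a level $(s,\lambda)$ and let $\mu=g_s(\lambda)\ge\lambda$.

**Upper bound.** Take a scheme that is obedient for the follower, and condition on his first recommendation. If it is *quit*, then $y+\lambda x\le-L+24\le0$.

Suppose it is *stay*. Given the leader's first action $(a,\tau)$, let $Y$ and $X$ be the expected discounted rewards from the second round on. The follower's advantage of following the scheme over quitting is $\mathbb E[X-\tau]$, and this is non-negative. Therefore
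$$y+\lambda x\ \le\ y+\lambda x+(\mu-\lambda)\,\mathbb E[X-\tau]\ =\ \mathbb E\big[u_{s,a}+w_{s,a}\lambda+Y+\mu X\big].$$
The terms with $\tau$ cancel because $\beta_s+\lambda(\alpha_s-1)-(\mu-\lambda)=0$.

After each first round of positive probability, the remaining scheme is again obedient for the follower. Otherwise he would gain by deviating from there on. The sink contributes at most 0 to $Y+\mu X$. So $Y+\mu X\le\delta\sum_tP(s,a,t)h^+_t(\mu)$. Altogether, $h^+\le\max\{0,\Psi h^+\}$ on all levels. Lemma 5.2(a) gives $\mathrm{Val}^{cor}=h^+_{pump}(0)\le W$.

**Lower bound.** Fix an action $a$ and, for each $t$, a stable strategy from $t$ with rewards $(y_t,x_t)$. Put $X=\delta\sum_tP(s,a,t)x_t$ and $Y=\delta\sum_tP(s,a,t)y_t$. Then $|X|\le1$. Let the leader play $(a,\tau)$ with $\tau$ of mean $X$, and continue with the chosen strategies.

If the follower stays and then plays a best reply, he gets
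$$w_{s,a}+X(\alpha_s-1)+X=w_{s,a}+\alpha_sX.$$
Quitting gives him the same amount, so the strategy is stable. The leader gets $u_{s,a}+\beta_sX+Y$. As in C.2, this shows $h^-\ge\Psi h^-$ on all levels. Lemma 5.2(b) gives $\mathrm{Val}^{st}\ge h^-_{pump}(0)\ge W$.

**Correlated equilibria.** Given a stable strategy, recommend it to the leader and recommend *stay* to the follower. Once the leader has deviated, recommend *quit* forever. This scheme is obedient for the follower.

After any history of positive probability and any recommendation, the leader gets at least $-13/(1-\delta)>-14$ by following the scheme. By deviating for the first time, she gets at most $3-\gamma L=-21$. So the scheme is obedient for her too, and $\mathrm{Val}^{eq}\ge h^-_{pump}(0)\ge W$.

Since $\mathrm{Val}^{st}$ and $\mathrm{Val}^{eq}$ are at most $\mathrm{Val}^{cor}\le W$, all three values equal $W$. ∎
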